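\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{terminology}[theorem]{Terminology}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pw}{\mathscr{P}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ADR}{\mathsf{AD}_{\mathbb{R}}}
\newcommand{\MM}{\mathsf{MM}^{++}(\mathfrak{c})}
\newcommand{\pmax}{\mathbb{P}_{\max}}
\newcommand{\Add}{\mathrm{Add}}
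\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\rge}{\mathrm{rge}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{A short construction of Nairian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blue, Larson and Sargsyan showed that the Nairian model at the least inaccessible limit of strong cardinals of a hod mouse satisfies $\ZF+$``$\omega_1$ is supercompact'' and has infinitely many consecutive regular cardinals above its $\Theta$, each of large cofinality in the ambient model. We give a short proof, based on the commutation of two ultrapowers and on a single coiteration. We also condense the proof of their theorem on forcing consecutive failures of square.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

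This paper gives a simpler proof of the main theorem of \cite{BLS}, which concerns the following inner models of a model of determinacy.

\begin{definition}
Code $\HOD$ by a class of pairs of ordinals whose restriction to each $\HOD$-inaccessible $\gamma$ codes $V_\gamma^{\HOD}$. Let $I_\gamma=\bigcup_{\beta<\gamma}\beta^\omega$, and set
\[
\N^-_\gamma=L_\gamma(\HOD,I_\gamma),\qquad \N_\gamma=L(\HOD\rest\gamma,I_\gamma),\qquad \N^+_\gamma=\HOD_{I_\gamma}.
\]
In $\N^-_\gamma$, the \emph{Nairian model} at $\gamma$, the members of $\beta^\omega$ enter at stage $\beta+1$.
\end{definition}

Let $\Delta_\kappa$ be the collection of sets of reals of Wadge rank below $\kappa$.

\begin{definition}\label{bowtie}
Let $\kappa=\Theta^{\N_\lambda}$, and let $\kappa=\kappa_0<\kappa_1<\cdots$ list the cardinals of $\N_\lambda$ from $\kappa$ on. The principle $\Join^n_\lambda$ says:
\begin{enumerate}
\item $\kappa_n\le\lambda<\Theta$, and $\lambda$ is a cardinal of $\N_\lambda$;
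\item $\kappa$ is a regular member of the Solovay sequence;
\item $\pw(\R)\cap\N^-_\lambda=\pw(\R)\cap\N^+_\lambda=\Delta_\kappa$;
\item $\kappa_i$ is regular in $\N^+_\lambda$ for $i\le n$;
\item $\pw(\kappa_i^\omega)\cap\N^+_\lambda=\pw(\kappa_i^\omega)\cap\N^-_{\kappa_{i+1}}$ and $\cf(\kappa_{i+1})\ge\kappa$ for $i<n$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 8.1]{BLS}}]\label{main}
Let $\V\models\ZFC$ be a least branch hod premouse, and let $\xi<\delta<\eta$ be such that, in $\V$,
\begin{enumerate}
\item $\eta$ is a limit of Woodin cardinals,
\item $\delta$ is a cutpoint Woodin cardinal, and
\item $\xi$ is the least inaccessible limit of ${<}\delta$-strong cardinals, and is a limit of Woodin cardinals.
\end{enumerate}
Let $M$ be a derived model of $\V$ at $\eta$. Let $\lambda$ be the image of $\xi$ in the direct limit $\mathcal M_\infty$ of the iterates of $\V|\eta$ by trees of length ${<}\eta$ in the intermediate collapse extensions. Then $M\models{\Join^n_\lambda}$ for all $n<\omega$, and $(\N^-_\lambda)^M\models\ZF+$``$\omega_1$ is supercompact.''
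\end{theorem}

We keep the standing conventions of \cite{BLS}. Large cardinal properties are witnessed by the extender sequence, and the strategies are those of hod pairs in the sense of \cite{St}. That $\delta$ is a cutpoint is left out of the statement in \cite{BLS} but is assumed in the proof, where $\delta$ ``ends an lsa block.'' Some such assumption is needed: a ${<}\eta$-strong cardinal below $\xi$ would give $\Theta^M<\lambda$.

The companion forcing theorem is as follows. Here $\ddagger$ is the theory $\ZF+\ADR+V=L(\pw(\R))+$``$\Theta$ is regular.''

\begin{theorem}[{\cite[Theorem 2.9]{BLS}}]\label{forcing}
Assume $\ddagger$ and $\Join^n_\lambda$, with $n\ge1$. Let $N=\N^+_{\kappa_n}$, and let $(G,H)$ be $V$-generic for $(\pmax*\Add(\kappa_0,1)*\cdots*\Add(\kappa_n,1))^N$. Then $N[G,H]$ satisfies $\ZFC+\MM+\forall i\le n+1\ \neg\square(\omega_{2+i},\omega)$.
\end{theorem}

\subsection{Earlier work}
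The only proof of Theorem \ref{main} known to us is the original one; the sequels \cite{BLS2,GS} build on it. That proof develops hull and definability properties for coiterations, a theory of closure points, and a calculus of minimal copies of trees. Its key technical theorem \cite[Theorem 11.1]{BLS} then needs a maximal backgrounded construction and a universality argument.

We quote no result of \cite{BLS}, but we owe several ideas to it:
\begin{itemize}
\item splitting a tree at a strong cardinal (Lemma \ref{split});
\item the chain condition argument (Lemma \ref{woodin}, whose second part is a form of Woodin's theorem on $\infty$-Borel codes);
\item evaluating terms in almost all countable hulls (Theorem \ref{power});
\item normalizing a generic tree without its last branch (Theorem \ref{absorb});
\item the bounding scheme of Theorem \ref{regular}.
\end{itemize}
Part 1 is a condensed form of the argument of \cite{BLS}, whose threading step comes from \cite{CLSSSZ}.

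\subsection{The new proof}
The simplification lies in Part 2, and has three sources.

First, one identity between ultrapowers (Lemma \ref{commute}) replaces the computations with minimal copies. It lets us move a parameter below a strong cardinal by applying a single extender.

Second, the map collapsing an ordinal between two strong cardinals is defined by a recipe evaluated at almost all countable hulls (Theorem \ref{collapse}). It is then single-valued for free, and the long uniqueness proof in \cite{BLS} is not needed.

Third, one coiteration (Theorem \ref{absorb}) replaces the key technical theorem and all the machinery supporting it.

What we import from inner model theory is listed in \S\ref{facts}. It is the general theory of hod pairs, together with the earlier results of Jackson, Sargsyan and Steel that give clause (2) of Definition \ref{bowtie}.

\section{Preliminaries}

We call $Y$ an \emph{image} of $X$ if some function maps $X$ onto $Y$. By the usual Skolem hull argument, $\N^-_\gamma$ is an $\OD$ image of $\gamma^\omega$, by a map that appears in the hierarchy before the next $\HOD$-inaccessible.

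\begin{lemma}[$\ZF$]\label{count}
Suppose $\chi$ is an infinite cardinal, $Y=\bigcup_{\alpha<\chi}Y_\alpha$, and $\chi$ is not an image of any $Y_\alpha$. Then every set of ordinals that is an image of $Y$ has size at most $\chi$.
\end{lemma}

\begin{proof}
The image of each $Y_\alpha$ has order type below $\chi$. The increasing enumerations combine into a surjection from a subset of $\chi\times\chi$.
\end{proof}

Assume $\ADR$. Solovay's normal fine measure on $\pw_{\omega_1}(\R)$ is definable \cite{So}. A surjection $e:\R\to Z$ pushes it forward to a normal fine measure $U_Z$ on $\pw_{\omega_1}(Z)$. If $e'$ is another surjection, uniformization gives $F,F'$ with $e=e'\circ F$ and $e'=e\circ F'$, and $e[\sigma]=e'[\sigma]$ whenever $\sigma$ is closed under both. So $U_Z$ is definable from $Z$. ``Almost all'' refers to this measure. By normality, almost all $z$ are closed under any given countable family of operations on $Z$.

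\part{Forcing over the model}

\section{Choice and threads}

Let $G\subseteq\pmax$ be generic over a model of $\ddagger$. By Woodin's theorems (\cite[Chapter 9]{Wo}, \cite{CLSSSZ}), the extension satisfies $\DC_{\omega_2}$, $\MM$, $2^{\omega_1}=\omega_2$ and $\pw(\omega_1)\subseteq L(\R)[G]$. The old $\Theta$ becomes $\omega_3$, and ordinals of cofinality at least $\omega_2$ keep that property. Forcing further with $\Add(\omega_3,1)$ gives Choice and adds no subsets of $\omega_2$.

The axiom $\MM$ is preserved by ${<}\omega_2$-directed closed forcings of size $\mathfrak c$ \cite{La}. It refutes $\square(\gamma,\omega)$ for all $\gamma<\omega_3$ of cofinality $\omega_2$ \cite{To}. That is, every coherent sequence $\langle\mathcal C_\alpha:\alpha<\gamma\rangle$ of countable sets of clubs has a thread.

\begin{proof}[Proof of Theorem \ref{forcing}]
Put $X_{-1}=\R$ and $X_i=\kappa_i^\omega$. By $\Join^n_\lambda$, the following hold in $N$: $\kappa_0=\Theta$, the $\kappa_i$ are consecutive regular cardinals, and $\pw(X_{i-1})$ is an image of $X_i$ for $i\le n$.\footnote{For $i=0$, note that $L(\Delta_\kappa)\models\ddagger$. So each set in $\Delta_\kappa$ is homogeneously Suslin via measures on ordinals below $\kappa$, and by Kunen's theorem these measures have an $\OD$ enumeration of length $\kappa$.} By Lemma \ref{count} and induction, $\kappa_i$ is not an image of $X_{i-1}$.

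Let $N_i=N[G,H\rest i]$ and $\chi=\kappa_{i-1}$, where $\kappa_{-1}=\omega_2$. We show by induction on $i\le n$ that
\begin{enumerate}
\item[(a)] the forcing leading to $N_i$ adds no $\omega$-sequences of ordinals, and has a dense subset that is an image of $X_{i-1}$;
\item[(b)] $N_i\models\chi^{<\chi}=\chi$;
\item[(c)] $N_i\models\DC_\chi$.
\end{enumerate}
For $i=0$, (a) and (b) hold because $N[G]$ and $L(\Delta_\kappa)[G]$ have the same subsets of $\omega_2$.

Assume (a) and (b), and work in $N_i$. By (a), $\kappa_j$ is still regular for $j\ge i$. By (b), Lemma \ref{count} and induction on $j\ge i$, no $\alpha^{<\chi}$ with $\alpha<\kappa_j$ maps cofinally into $\kappa_j$.

For (c), we need a cofinal branch through any ${<}\chi$-closed tree of height $\chi$ without terminal nodes. Every set is an image of some $\gamma\times X_n$, so by minimizing ordinals we may assume the tree is on $X_n$. Given such a tree on $X_j$, with $j\ge i$, the bound just proved yields $\alpha<\kappa_j$ of cofinality $\chi$ such that its restriction to $\alpha^\omega$ is again such a tree. As $|\alpha|\le\kappa_{j-1}$, we descend to a tree on $\chi^\omega$, which is wellorderable. This proves (c).

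By (c), $\Add(\kappa_i,1)$ adds no $\chi$-sequences, so by genericity it forces $\kappa_i^{<\kappa_i}=\kappa_i$. Densely often, a name for one of its conditions is coded by a subset of $X_{i-1}$. This gives (a) and (b) for $i+1$.

In $N[G,H]$ the set $X_n$ is wellordered, so $\ZFC$ holds, and $\kappa_i=\omega_{3+i}$. The subsets of $\omega_2$ are those of $L(\Delta_\kappa)[G]$, so $\MM$ holds and $\square(\omega_2,\omega)$ fails.

In $V[G]$ each $\kappa_i$ has size and cofinality $\omega_2$. By induction on $i$, every $\omega_1$-sequence from $\kappa_i$ in $V[G]$ lies in $N[G]$: it is bounded, so a map in $N$ reduces it to a sequence from $\kappa_{i-1}$ or from $\R$. The forcing that adds $H$ is densely an image of $X_n$, so it remains ${<}\omega_2$-directed closed in $V[G]$, where it has size $\mathfrak c$.

Hence any coherent sequence $\langle\mathcal C_\alpha:\alpha<\kappa_i\rangle\in N[G,H]$ of countable sets of clubs has a thread in $V[G,H]$. There $\cf(\kappa_i)=\omega_2$, so the sequence has only countably many threads, and some member of some $\mathcal C_\alpha$ lies on exactly one. That thread has a name which is $\OD$ in $V$ from members of $N$. The name belongs to $N$, so the thread belongs to $N[G,H]$.
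\end{proof}

\part{Constructing the model}

\section{Notation and quoted results}\label{facts}

From now on we assume the hypotheses of Theorem \ref{main} and work in $M$. We write $\N^+$ for $\N^+_\lambda$.

\begin{notation}
Let $\Sigma$ be the strategy of $\V|\delta$. An \emph{iterate} is the last model of a countable stack by $\Sigma$ that does not drop on its main branch. An iterate $Q$ has height $\delta_Q$ and tail strategy $\Sigma_Q$. Iteration maps are written $i_{Q,R}$, and $\pi_Q:Q\to\mH$ is the map into the direct limit of all iterates.

We say $Q$ \emph{catches} $x$ if $x\in\rge(\pi_Q)$, and then $x_Q=\pi_Q^{-1}(x)$. A tree is \emph{above} $\alpha$ if all its critical points exceed $\alpha$. For an extender $E$, $\im(E)$ is the image of its critical point, and $Q_E=\Ult(Q,E)$.
\end{notation}

As $\delta$ is a cutpoint, $\mH$ is $\mathcal M_\infty$ cut at the image of $\delta$. So $\lambda<\Theta$ is the least inaccessible limit of strong cardinals of $\mH$. It is a limit of Woodin cardinals of $\mH$, and by reflection so is every strong cardinal below it. We now let $\kappa$ denote the least strong cardinal of $\mH$.

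The first fact collects consequences of coherence and the initial segment condition.

\begin{fact}\label{isc}
Let $\chi$ be strong in an iterate $Q$.
\begin{enumerate}
\item $\chi$ is strong in $Q|\beta$ for each limit cardinal $\beta>\chi$. A cardinal below $\chi$ is strong if it is ${<}\chi$-strong, and in particular if it is the critical point of an extender indexed above $\chi$.
\item For each inaccessible $\zeta>\chi$, some $E$ on the sequence has critical point $\chi$ and natural length $\zeta$. Then $Q_E|\zeta=Q|\zeta$, and $Q_E$ is closed under $\chi$-sequences in $Q$. If $\chi$ is not a limit of strong cardinals, then $\zeta<\im(E)$.
\end{enumerate}
\end{fact}

\begin{fact}[Normalization; \cite{St,SS}]\label{norm}
The following hold for iterates and for their inaccessible initial segments.
\begin{enumerate}
\item Each stack $s$ has a full normalization $X(s)$, the unique normal tree by the strategy with the same last model. The tail strategy and the iteration map depend only on that model. If $s$ is above $\alpha$, so is $X(s)$.
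\item $\Sigma_Q$ is the pullback of $\Sigma_R$ under $i_{Q,R}$. If $Q|\zeta=R|\zeta$ and $\zeta$ is inaccessible in both, then $\Sigma_Q$ and $\Sigma_R$ agree on $Q|\zeta$, and trees on $Q|\zeta$ can be run on either model.
\item If $\Y$ has limit length, so does $X(\cS,\Y)$, and the two have the same common part model. The correct branch of $\Y$ is recovered, by an absolute procedure, from $\cS$, $\Y$ and the correct branch of $X(\cS,\Y)$.
\end{enumerate}
\end{fact}

\begin{fact}[Coiteration; {\cite[\S8]{Sch}, \cite[\S2]{JSS}}]\label{coit}
Iterating away least extender disagreements takes any two iterates of $P$ to a common iterate. Each extender used on one side is also used in the normal tree from $P$ to the current model of the other side. So if both iterates are above $\alpha$, so is their coiteration.
\end{fact}

Let $\V_Q$ be the result of running on $\V$ the tree that leads to $Q$. The next fact rests on realizing $M$ as a derived model of a further iterate of $\V_Q$.

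\begin{fact}[Derived models; {\cite[Chapter 11]{St}, \cite{Sa,St2}}]\label{capture}
$M$ satisfies $\ADR$ and hod pair capturing, $\mH$ is $\OD$, and $\mH$ has the same sets as $\HOD$ up to its height. For each formula $\varphi$ there is $\varphi^*$ such that, whenever $h\in M$ is $\V_Q$-generic for a poset of size at most $\delta_Q$ and $a\in\V_Q[h]$ is hereditarily countable in $M$,
\[
M\models\varphi(\Sigma_Q,a)\iff\V_Q[h]\models\varphi^*(\delta_Q,\eta,a).
\]
\end{fact}

The map $\pi_Q$ is definable from $\Sigma_Q$. So we may speak of a condition of $Q$ forcing a statement of $M$ about $\pi_Q$, and iteration maps preserve such assertions.\footnote{The iteration maps fix $\eta$ unless $\cf^{\V}(\eta)$ is a measurable cardinal below $\delta$. In that case, first apply the order zero measure on this cardinal, and use only iterates of the resulting model.}

\begin{fact}[Jackson, Sargsyan, Steel]\label{kappa}
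$\kappa$ is a regular member of the Solovay sequence.
\end{fact}

In detail, the cutpoint Woodin cardinals of $\HOD$ are $\theta_0$ and the successor members of the Solovay sequence \cite{St2}. The height of $\mH$ is one of them. Moreover $\kappa$ is a limit of them, since the least Woodin cardinal above a cutpoint is again a cutpoint. So $\kappa=\theta_\alpha$ for a limit $\alpha$, and $\mH$ has height $\theta_{\alpha+1}$.

By \cite[Corollary 1.8(3)]{JSS}, if a limit of Suslin cardinals has uncountable cofinality and is regular in $\HOD$, and the indices of its extenders reach its successor, then their supremum is the next Suslin cardinal. This applies to $\kappa$, which is measurable in $\mH$ and so has uncountable cofinality. Hence $\kappa$ is the largest Suslin cardinal of $L(\Delta_{\theta_{\alpha+1}})$, and a largest Suslin cardinal is regular \cite[\S3]{Ja}.

\begin{lemma}\label{almost}
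For any iterate $P$, almost all countable $z\subseteq\mH$ have the form $\rge(\pi_W)$ for an iterate $W$ of $P$.
\end{lemma}

\begin{proof}
Let a real coding an iterate $Q$ of $P$ and $a\in Q$ represent $\pi_Q(a)$. By uniformization, for almost all $\sigma\subseteq\R$ the iterates coded in $\sigma$ form a directed system, and each of their elements is represented in $\sigma$. Let $W$ be the direct limit of that system.
\end{proof}

\section{Splitting and commuting iterations}

Given $i:Q\to R$ and a cardinal $\chi$ of $Q$, say that $R$ is \emph{generated by} $i(\chi)$ if every element of $R$ is $i(f)(a)$ for some $f\in Q$ and finite $a\subseteq i(\chi)$.

\begin{lemma}\label{split}
Let $\chi<\lambda$ be strong in $\mH$, let $Q$ catch $\chi$, and let $W$ be an iterate of $Q$. The normal tree from $Q$ to $W$ has a model $R$ on its main branch such that $R$ is generated by $\chi_R=\chi_W$, and the rest of the tree is a tree on $R$ above $\chi_R$.
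\end{lemma}

\begin{proof}
Suppose the tree uses an extender $F$ with $\crit(F)\le\chi_W<\im(F)$. Since $\im(F)$ is a limit cardinal of $W$, $\chi_W$ is strong in $W|\im(F)$. Now $F$ gives $W|\crit(F)\prec W|\im(F)$, so $\crit(F)$ is a limit of cardinals that are strong in $W|\im(F)$. These are ${<}\chi_W$-strong, hence strong in $W$. So $\crit(F)$ is an inaccessible limit of strong cardinals of $W$, contradicting the minimality of $\xi$.

Thus the tree first uses extenders with $\im(F)\le\chi_W$, reaching some model $R$, and afterwards only extenders with critical point above $\chi_W$. By normality, none of the latter is applied to a model before $R$.
\end{proof}

We call $R$ the \emph{$\chi$-part of $W$ over $Q$}. It is the ultrapower of $Q$ by the extender of length $\chi_W$ derived from $i_{Q,W}\rest\pw(\chi_Q)$. The models $R$ and $W$, and the maps $\pi_R$ and $\pi_W$, agree up to $\chi_W^+$. The $\omega$-part of $W$ over $Q$ is $Q$ itself.

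\begin{terminology}
A \emph{step} is a pair $(\nu,\tau)$ where $\nu$ is $\omega$ or a strong cardinal of $\mH$ below $\lambda$, and $\tau$ is the least strong cardinal of $\mH$ above $\nu$. If $Q$ catches $\nu$, a \emph{$\nu$-cutpoint} of $Q$ is an inaccessible $\rho>\nu_Q$ such that no extender on the sequence has critical point in $(\nu_Q,\rho]$ and index above $\rho$.
\end{terminology}

\begin{lemma}\label{cut}
Let $Q$ catch the step $(\nu,\tau)$.
\begin{enumerate}
\item The $\nu$-cutpoints of $Q$ are cofinal in $\tau_Q$.
\item If $\rho$ is a $\nu$-cutpoint and $W$ is an iterate of $Q$ above $\nu_Q$, then $W|i_{Q,W}(\rho)$ is an iterate of $Q|\rho$, with iteration map $i_{Q,W}\rest(Q|\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\iota\in(\nu_Q,\tau_Q)$, the indices of total extenders with critical point $\iota$ have supremum $o(\iota)<\tau_Q$, by Fact \ref{isc}. As $\tau_Q$ is Mahlo, above any given ordinal in $(\nu_Q,\tau_Q)$ there is a least inaccessible $\rho<\tau_Q$ closed under $o$. By minimality $\rho$ is not a critical point, so it is a $\nu$-cutpoint.

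(2) The first extender of the tree that is indexed above the current image of $\rho$ has its critical point above that image. By induction, so do all later extenders. The part of the tree before it is a tree on $Q|\rho$.
\end{proof}

For the rest of this section, $Q$ catches a step $(\nu,\tau)$, and $E$ has critical point $\tau_Q$ and inaccessible natural length $\zeta$. Put
\[
v(Q,E)=\pi_{Q_E}(\tau_Q).
\]
Since $\pi_Q=\pi_{Q_E}\circ i_E$ and $\tau_Q<\zeta<\im(E)$, we have
\begin{equation}\label{v}
\sup\pi_Q[\tau_Q]\le v(Q,E)<\pi_{Q_E}(\zeta)<\tau.
\end{equation}

\begin{lemma}\label{commute}
Let $\chi\le\tau_Q$ be a cardinal of $Q$. Suppose the iteration maps $i:Q\to R$ and $j:Q_E\to S$ agree on $\pw(\chi)\cap Q$, and $R$ and $S$ are both generated by $i(\chi)$. Then
\[
S=R_{i(E)},\qquad j=i\rest Q_E,\qquad v(R,i(E))=v(Q,E).
\]
In particular, this holds if $R$ and $S$ are the $\nu$-parts, over $Q$ and over $Q_E$, of an iterate of $Q_E$.
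\end{lemma}

\begin{proof}
Send $j(f)(a)$ to $i(f)(a)$, for $f\in Q_E$ with domain $[\chi]^{|a|}$ and finite $a\subseteq i(\chi)$. Since $i$ and $j$ agree on subsets of $\chi$, this is an elementary embedding of $S$ into $i(Q_E)=\Ult(R,i(E))$. It is onto, because every function in $Q$ from $[\chi]^{|a|}$ into $Q_E$ belongs to $Q_E$. This gives the first two equations.

By Fact \ref{norm}(1), $\pi_S$ does not depend on how $S$ was reached. So $v(R,i(E))=\pi_S(j(\tau_Q))=\pi_{Q_E}(\tau_Q)$. For the last assertion, take $\chi=\nu_Q$ and note that $i_E$ is the identity on $\pw(\nu_Q)$.
\end{proof}

\section{Powersets are bounded}

\begin{lemma}\label{woodin}
Let $\omega\le\beta<\mu<\lambda$, with $\mu$ Woodin in $\mH$.
\begin{enumerate}
\item There is no $\OD$ map from a subset of $\beta^\omega$ onto $\mu$.
\item Every $\OD$ subset of $\beta^\omega$ lies in $\N^-_\gamma$, where $\gamma$ is the least inaccessible of $\mH$ above $\mu$.
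\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the least such map $F$ is definable from $\beta$ and $\mu$. Let $Q$ catch both. Regard the generic real for the extender algebra of $Q$ at $\mu_Q$, above $\beta_Q$, as coding some $u\in\beta_Q^\omega$. Let $D$ be the set of $a<\mu_Q$ such that some condition forces $F(\pi_Q\circ u)=\pi_Q(a)$. By the $\mu_Q$-chain condition there is $a\in\mu_Q\setminus D$.

Choose $y$ with $F(y)=\pi_Q(a)$. Iterate $Q$ to catch every $y(n)$, and then iterate above the image of $\beta_Q$ to make a code for the preimage of $y$ generic. If $R$ is the result, then $i_{Q,R}(a)\in i_{Q,R}(D)$, a contradiction.

(2) Let $\mathbb P\in\mH$ consist of the $\infty$-Borel codes $c\in\mH|\mu$ for nonempty sets $B_c\subseteq\beta^\omega$, ordered by inclusion of these sets. By (1), an $\OD$ wellordered union of sets $B_c$ grows fewer than $\mu$ times, so it is again some $B_c$. It follows that for each $y\in\beta^\omega$ the filter $G_y=\{c:y\in B_c\}$ is $\mH$-generic. It interprets a fixed name $\dot y$ as $y$.

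It suffices to show that every nonempty $\OD$ set $A\subseteq\beta^\omega$ is some $B_c$, since a code in $\mH|\mu$ can be evaluated in $\N^-_\gamma$. Minimizing, we may assume $A$ is definable from $\beta$ and $\mu$. Let $Q$ catch $\beta,\mu,\mathbb P,\dot y$, and let $D$ be the set of conditions in $\mathbb P_Q$ forcing $\pi_Q\circ\dot y_Q\in A$.

Given $y$, Lemma \ref{almost} provides an iterate $R$ of $Q$ whose range in $\mH$ is elementary in $(\mH,G_y)$. Then $h=\pi_R^{-1}[G_y]$ is $R$-generic, and $\pi_R\circ\dot y_R^h=y$. So $y\in A$ iff $h$ meets $i_{Q,R}(D)$, iff $G_y$ meets $\pi_Q(D)$. Thus $A=\bigcup_{c\in\pi_Q(D)}B_c$.
\end{proof}

\begin{notation}\label{hulls}
Let $P$ catch a step $(\nu,\tau)$, let $\zeta>\nu_P$ be inaccessible in $P$, and put $t=\pi_P\rest(P|\zeta)$ and $\beta=\pi_P(\zeta)$. Note that $t$ is coded by a member of $\beta^\omega$. For countable $z\subseteq\mH$, let
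\[
\sigma_z:K_z\to\mH|\beta
\]
invert the collapse of the hull of $\rge(t)\cup(z\cap\nu)$ in $\mH|\beta$. Let $k_z=\sigma_z^{-1}\circ t$.

Let $\Lambda_z$ be the pullback under $\sigma_z$ of the strategy of $\mH$. Precisely, take any hod pair that is mouse equivalent to $(\V|\delta,\Sigma)$ and whose limit map $\pi$ covers $\rge(\sigma_z)$, and pull its strategy back under $\pi^{-1}\circ\sigma_z$. By comparison and pullback consistency, the choice of pair does not matter. The mouse order is a prewellorder, so this equivalence class is $\OD$. Hence the map $z\mapsto(K_z,\sigma_z,k_z,\Lambda_z)$ is $\OD$ from $t$.
\end{notation}

Suppose $z=\rge(\pi_W)$ for an iterate $W$ of $P$, and $R$ is the $\nu$-part of $W$ over $P$. Since $R$ is generated by $\nu_R$,
\begin{equation}\label{hull}
K_z=R|i_{P,R}(\zeta),\quad \sigma_z=\pi_R\rest K_z,\quad k_z=i_{P,R}\rest(P|\zeta),\quad \Lambda_z=\Sigma_{K_z}.
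\end{equation}

\begin{theorem}\label{power}
Let $(\nu,\tau)$ be a step. Every $A\subseteq\nu^\omega$ in $\N^+$ is $\OD$ from a member of $I_\tau$. Consequently $\pw(\nu^\omega)\cap\N^+\subseteq\N^-_\tau$, and $\tau$ is not an image of $\nu^\omega$ in $\N^+$.
\end{theorem}

\begin{proof}
By minimizing ordinal parameters, we may assume that $A=\{y:\varphi(s,y)\}$, where $s\in\gamma^\omega$ and $\tau<\gamma<\lambda$. Let $\mu$ be the least Woodin cardinal of $\mH$ above $\gamma$. Let $Q$ catch $\nu,\tau,\gamma$ and every $s(n)$, and put $u=\pi_Q^{-1}\circ s$. By Fact \ref{capture}, $Q$ has a $\Col(\omega,\mu_Q)$-term $\dot A$ for
\[
\{(u',y')\in\gamma_Q^\omega\times\nu_Q^\omega:\varphi(\pi_Q\circ u',\pi_Q\circ y')\},
\]
and its image in any iterate of $Q$ has the same meaning there.

Choose an inaccessible $\zeta>\mu_Q$ and an extender $E$ with critical point $\tau_Q$ and natural length $\zeta$. Apply Notation \ref{hulls} to $P=Q_E$ and $\zeta$. Then $t$ has domain $Q|\zeta$, and $\beta<\tau$ by \eqref{v}.

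Say that $z$ \emph{accepts} $y\in\nu^\omega$ if $\rge(y)\subseteq z$ and there are an iteration $j:K_z\to K'$ by $\Lambda_z$, above $k_z(\gamma_Q)$, and a $K'$-generic $h$ with
\[
(k_z\circ u,\ \sigma_z^{-1}\circ y)\in j(k_z(\dot A))^h.
\]
This relation is $\OD$ from $t$ and a real. So it suffices to show that $y\in A$ iff almost all $z$ accept $y$.

By Lemma \ref{almost}, we need only consider $z=\rge(\pi_W)\supseteq\rge(y)$, with $W$ an iterate of $Q_E$. Let $R$ and $S$ be the $\nu$-parts of $W$ over $Q$ and over $Q_E$. By Lemma \ref{commute}, $S=R_{i_{Q,R}(E)}$. So \eqref{hull} and Fact \ref{norm}(2) show that $K_z$ is an initial segment of $R$ carrying the strategy it inherits from $R$, and that $k_z=i_{Q,R}\rest(Q|\zeta)$. Hence
\[
\pi_R\circ k_z\circ u=s\qquad\text{and}\qquad\pi_R\circ\sigma_z^{-1}\circ y=y.
\]
Any iteration as in the definition of acceptance can be run on $R$, and it preserves these two equations. So if $z$ accepts $y$, then $\varphi(s,y)$ holds by the meaning of $\dot A$. Conversely, if $\varphi(s,y)$ holds, a genericity iteration at $\mu_R$, above $\gamma_R$, shows that $z$ accepts $y$.

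For the consequences, take a Woodin cardinal of $\mH$ between $\beta$ and $\tau$. The set $A$ is a section of an $\OD$ subset of $\beta^\omega\times\nu^\omega$, so $A\in\N^-_\tau$ by Lemma \ref{woodin}(2). A surjection from $\nu^\omega$ onto $\tau$ in $\N^+$ is coded by its prewellordering, so it would be $\OD$ from a member of some $\beta^\omega$ with $\nu\le\beta<\tau$. Letting this parameter vary contradicts Lemma \ref{woodin}(1).
\end{proof}

\section{Collapsing below a strong cardinal}

\begin{theorem}\label{collapse}
Let $(\nu,\tau)$ be a step. In $\N^+$, every nonzero $\beta<\tau$ is an image of $\nu^\omega$.
\end{theorem}

\begin{proof}
By Lemma \ref{cut}(1), we may assume $\beta=\pi_Q(\rho)$, where $Q$ catches the step and $\rho<\tau_Q$ is a $\nu$-cutpoint. Apply Notation \ref{hulls} to $Q$ and $\rho$.

A \emph{code} is a triple $(J,e,a)$. Here $J$ is a countable premouse, $a$ is an ordinal of $J$, and $e$ maps a level of $J$ into the hull of $\rge(t)\cup\nu$ in $\mH|\beta$. The set of codes is an image of $\nu^\omega$ by a map that is $\OD$ from $t$.

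The \emph{value} of a code at a countable $z\subseteq\mH$ is computed as follows.
\begin{enumerate}
\item Form $J'=\Ult(J,F)$, where $F$ is the extender of length $\sigma_z^{-1}(\nu)$ derived from $\sigma_z^{-1}\circ e$.
\item Check that $J'$ is a $\Lambda_z$-iterate of $K_z$.
\item Iterate $J'$, by the tail of $\Lambda_z$, to the transitive collapse of $z\cap(\mH|\beta)$.
\item Move $a$ by the ultrapower map, then the iteration map, then the uncollapse map.
\end{enumerate}
If any of these fails, there is no value. Let $\Phi(J,e,a)=\alpha$ if the value is $\alpha$ at almost all $z$. Then $\Phi$ is a partial function into $\beta$ that is $\OD$ from $t$. It remains to see that it is onto.

Given $\alpha<\beta$, let $S$ be an iterate of $Q$ catching $\alpha$. Put
\[
J=S|\beta_S,\qquad e=\pi_S\rest(S|\nu_S^+),\qquad a=\alpha_S.
\]
This is a code, because $S$ agrees up to $\nu_S^+$ with its $\nu$-part over $Q$.

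Let $z=\rge(\pi_W)$ for an iterate $W$ of $S$. Let $R$ and $S'$ be the $\nu$-parts of $W$ over $Q$ and over $S$. By \eqref{hull}, $K_z=R|\beta_R$ and $\sigma_z^{-1}\circ e=i_{S,S'}\rest(S|\nu_S^+)$. So $J'=S'|\beta_{S'}$, and the ultrapower map is the restriction of $i_{S,S'}$.

The maps $i_{Q,S'}$ and $i_{Q,W}$ agree on $\pw(\nu_Q)$, so $R$ is also the $\nu$-part of $S'$ over $Q$. Thus $R\to S'\to W$ are iterations above $\nu_W$. By Lemma \ref{cut}(2), they restrict to iterations $K_z\to J'\to W|\beta_W$. The value at $z$ is therefore $\pi_W(i_{S,W}(\alpha_S))=\alpha$, and Lemma \ref{almost} gives $\Phi(J,e,a)=\alpha$.
\end{proof}

\section{Absorbing an iterate}

The next theorem shows that $\tau$ is exhausted by the ordinals $v(Q,E)$, even when $Q$ is only allowed to arise by iterating far above $\tau$.

\begin{theorem}\label{absorb}
Let $P$ catch a step $(\nu,\tau)$, let $\tau_P<\alpha<\delta_P$, and let $\beta<\tau$. There are an iterate $Q$ of $P$ above $\alpha$ and an inaccessible $\zeta>\alpha$ of $Q$ such that
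\begin{enumerate}
\item some tree based on $Q|\zeta$ leads to an iterate $R$ catching $\beta$, and
\item $\beta<v(Q,E)$, where $E$ has critical point $\tau_Q$ and natural length $\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cS$ be a normal tree from $P$ to an iterate $S$ catching $\beta$. Let $x$ be a real coding $P$ and $\cS$.

\smallskip
\emph{Choosing $Q$.} Let $A$ be the canonical class of ordinals coding the hierarchy $L[\Sigma_P,x]$ with its predicate. Use the extender algebra at $\delta_P$, with $\delta_P$ generators and critical points above $\alpha$. Let $\U$ be Woodin's genericity iteration for $A$, and $Q$ its last model. Put $\theta=\delta_Q$ and $G=A\cap\theta$.

Then $G$ is generic over $\V_Q$, and $\theta$ is regular in $\V_Q[G]$. So $L_\theta[\Sigma_P,x]\in\V_Q[G]$ is admissible with its predicate, and it carries out the recursion defining $\U$ through every stage below $\theta$. It cannot contain $Q$, which has height $\theta$. Hence $\U$ has length $\theta+1$, $Q$ is the common part model of $\U\rest\theta$, and $\U\rest\theta\in\V_Q[G]$. Also $P$ and $S$ are countable in $\V_Q[G]$.

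\smallskip
\emph{Normalizing without the last branch.} Let $\X$ be a normal tree on $Q$ with a last model. Then $X(\U,\X)$ is computed from $\U\rest\theta$ and $\X$ by an absolute recursion, with one exception. If the main branch of $\X$ does not drop, then $X(\U,\X)$ ends with a branch through a tree whose extender lengths are cofinal in the last model of $\X$, and this branch is not computed.

This follows by induction on $\X$. At a successor step with extender $F$, normalization takes the shortest initial segment of the current tree whose last model carries $F$. That segment does not involve the missing branch. It appends $F$, followed by a copy of part of an earlier tree. The missing branch enters only when a whole tail of that tree is copied, and then it yields only the last branch of the new tree. At a limit step one takes a direct limit, whose last node is the limit of the last nodes and whose other nodes are limits of other nodes.

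\smallskip
\emph{The coiteration.} Let $(\X,\Y)$ be the padded coiteration of $(Q,S)$, with common iterate $W$. We show that $\delta_W=\theta$.

Consider a limit stage $\iota\le\theta$, and suppose the earlier stages have been computed in $\V_Q[G]$. Let $\varepsilon$ be the supremum of the lengths used so far. We claim that stage $\iota$ can also be computed, by a uniform rule, provided that
\begin{equation}\label{short}
\mathcal M_\iota^{\X}\text{ results from a drop or has height greater than }\varepsilon.
\end{equation}
The branch of $\X\rest\iota$ is available by Fact \ref{capture}. If $\Y\rest\iota$ needs a branch, consider $\mathcal Z=X(\cS,\Y\rest\iota)$. This is a normal tree on $P$ with common part model $\mathcal M^\X_\iota|\varepsilon$. A normal tree by $\Sigma_P$ is determined by least disagreement with its outcome. So $\mathcal Z$, followed by its correct branch, is an initial segment of $X(\U,\X\rest(\iota+1))$. By \eqref{short} this branch is not the missing one, so it is computed in $\V_Q[G]$. Fact \ref{norm}(3) now yields the branch of $\Y\rest\iota$, proving the claim.

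By induction, at stages below $\theta$ the models of $\Y$ have size ${<}\theta$ in $\V_Q[G]$, so $\varepsilon<\theta$ and \eqref{short} holds. Since $\delta_W\ge\theta$, stage $\theta$ is reached, with $\varepsilon=\theta$.

Suppose \eqref{short} held at $\theta$. Then $\V_Q[G]$ would contain both branches, and along each of them some ordinal below $\theta$ would be sent to $\theta$ or beyond. The termination proof for comparison, run at the regular cardinal $\theta$, would produce compatible extenders used on the two branches, which is impossible. So $\mathcal M_\theta^\X$ is an iterate of height $\theta$, and it is $W$.

\smallskip
\emph{Conclusion.} Let $R$ be the $\tau$-part of $W$ over $Q$, reached by the initial segment $\X_0$ of $\X$. Since $W$ catches $\beta<\tau$, so does $R$. As $\tau_W<\theta$, the tree $\X_0$ has length below $\theta$ and lies in $\V_Q[G]$. Iteration maps are continuous at $\theta$, and $\theta$ is regular in $\V_Q[G]$. So $\X_0$ is based on $Q|\zeta$ for some inaccessible $\zeta>\alpha$ of $Q$. This proves (1).

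Run $\X_0$ on $Q_E$ as well, using Fact \ref{norm}(2). The two iteration maps agree on $Q|\zeta$, and both last models are generated by $\tau_R$. Lemma \ref{commute}, with $\chi=\tau_Q$, gives $v(Q,E)=v(R,i_{Q,R}(E))$. This exceeds $\beta$ by \eqref{v}.
\end{proof}

\section{Cofinality and regularity}

\begin{theorem}\label{cof}
If $(\nu,\tau)$ is a step, then $\cf(\tau)=\kappa$.
\end{theorem}

\begin{proof}
For $\zeta$ inaccessible in an iterate $S$, let $r(S|\zeta)$ be the height of the direct limit of all iterates of $S|\zeta$. This ordinal is unchanged when $S|\zeta$ is iterated, and it is nondecreasing in $\zeta$. If $\rho$ is an $\omega$-cutpoint of $S$, then $r(S|\rho)=\pi_S(\rho)$ by Lemma \ref{cut}(2).

We always have $r(S|\zeta)<\kappa$. Indeed, applying an extender with critical point $\kappa_S$ and natural length $\zeta$ puts $S|\zeta$ below the least strong cardinal, and hence below an $\omega$-cutpoint that is smaller than it.

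Fix $P$ catching the step. Let $\mathcal D$ consist of the pairs $(S,\rho)$ where $S$ is an iterate of $P$ above $\nu_P$ and $\rho<\tau_S$ is a $\nu$-cutpoint of $S$. For two such pairs,
\begin{equation}\label{mono}
\pi_S(\rho)\le\pi_{S'}(\rho')\quad\text{implies}\quad r(S|\rho)\le r(S'|\rho').
\end{equation}
To see this, use Fact \ref{coit} to get a common iterate $W$ above $\nu_P$. By Lemma \ref{cut}(2), $S|\rho$ and $S'|\rho'$ iterate to initial segments of $W$, and the first is no longer than the second.

Given $\beta<\tau$, take $Q,\zeta,R,E$ as in Theorem \ref{absorb}. Let $\rho$ be a $\nu$-cutpoint of $Q_E$ between $\zeta$ and $\im(E)$. Then $(Q_E,\rho)\in\mathcal D$ and $\pi_{Q_E}(\rho)>v(Q,E)>\beta$. If $\beta<\kappa$, let $\rho'$ be an $\omega$-cutpoint of $R$ between $\beta_R$ and $\kappa_R$. Then
\[
r(Q_E|\rho)\ge r(Q|\zeta)=r(R|i_{Q,R}(\zeta))\ge r(R|\rho')>\beta.
\]
So as $(S,\rho)$ ranges over $\mathcal D$, the ordinals $\pi_S(\rho)$ are cofinal in $\tau$ and the ordinals $r(S|\rho)$ are cofinal in $\kappa$. By \eqref{mono}, the function
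\[
\beta\mapsto\min\{r(S|\rho):(S,\rho)\in\mathcal D,\ \pi_S(\rho)>\beta\}
\]
is a nondecreasing cofinal map from $\tau$ to $\kappa$. Hence $\cf(\tau)=\cf(\kappa)=\kappa$.
\end{proof}

\begin{theorem}\label{regular}
If $(\nu,\tau)$ is a step, then every $f:\nu\to\tau$ in $\N^+$ is bounded.
\end{theorem}

\begin{proof}
Suppose some cofinal $f$ is $\OD$ from $s\in\gamma^\omega$, where $\tau<\gamma<\lambda$. For $y\in\gamma^\omega$, let $f^y$ be the least cofinal map $\nu\to\tau$ that is $\OD$ from $y$, or the zero function if there is none. For $P$ catching $\nu,\tau,\gamma$, put
\[
m_P=\sup\{f^{\pi_P\circ u}(\pi_P(a)):u\in\gamma_P^\omega,\ a<\nu_P\}.
\]
This is the supremum of an image of $\R$ in $\N^+$, since $\pi_P\rest\gamma_P\in\N^+$. By Theorem \ref{power} for the step $(\omega,\kappa)$, that image has order type below $\kappa$. So $m_P<\tau$ by Theorem \ref{cof}.

Fix $P$ that also catches every $s(n)$. Theorem \ref{absorb} gives an iterate $Q$ of $P$ above $\gamma_P$ and an extender $E$ with $m_Q=m_P<v(Q,E)$. By Fact \ref{capture}, iteration maps preserve this inequality.

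Given $\alpha<\nu$, take an iterate of $Q_E$ catching $\alpha$, and let $R$ be its $\nu$-part over $Q$. Then $R$ catches $\alpha$ and every $s(n)$. By Lemma \ref{commute},
\[
f^s(\alpha)\le m_R<v(R,i_{Q,R}(E))=v(Q,E).
\]
So $f^s$ is bounded by $v(Q,E)<\tau$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{The model satisfies $\ZF$ and $\omega_1$ is supercompact}
First, every $F:\beta^\omega\to\lambda$ in $\N^+$, with $\beta<\lambda$, is bounded. Let the parameter defining $F$ vary over the relevant $\gamma^\omega$, and collect all resulting values below $\lambda$. This gives an $\OD$ superset of $\rge(F)$, which has order type below $\lambda$ by Lemma \ref{woodin}(1). It is bounded because $\lambda$ is regular in $\HOD$. In particular, $\lambda$ is regular in $\N^+$.

Let $x\in\N^-_\lambda$ be nonempty. In $\N^-_\lambda$, $x$ is an image of $\nu^\omega$ for some step $(\nu,\tau)$. By Theorem \ref{power}, $\pw(x)\cap\N^+$ is contained in one level of $\N^-_\lambda$, so it belongs to the next. By the previous paragraph, the range of any function in $\N^+$ from $x$ into $\N^-_\lambda$ is also contained in one level, and so belongs to $\N^-_\lambda$. This gives Powerset, Separation and Replacement, and the remaining axioms of $\ZF$ are immediate.

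By countable choice for reals, every countable subset of $x$ is coded by a member of $\nu^\omega$. So $\N^-_\lambda$ computes $\pw_{\omega_1}(x)$ correctly. The measure $U_x$ is definable from $x$, so $U_x\cap\N^+$ belongs to $\N^+$, and therefore to $\N^-_\lambda$. It is a normal fine measure there. Thus $\omega_1$ is supercompact in $\N^-_\lambda$.

\subsection{The principles $\Join^n_\lambda$}
Let $\kappa=\tau_0<\tau_1<\cdots$ be the first $\omega$ strong cardinals of $\mH$, and put $\tau_{-1}=\omega$. They lie below $\lambda$, and each $(\tau_{i-1},\tau_i)$ is a step.

By Theorems \ref{power} and \ref{collapse} for $(\omega,\kappa)$, the models $\N^-_\lambda$, $\N_\lambda$ and $\N^+$ have the same sets of reals, and their $\Theta$ is $\kappa$. These sets form a Wadge initial segment, so they are exactly $\Delta_\kappa$. With Fact \ref{kappa}, this gives clauses (2) and (3) of Definition \ref{bowtie}.

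Now let $0<\beta<\tau_{i+1}$, with $i\ge0$, and work in $\N^+$. By Theorem \ref{collapse}, $\beta$ is an image of $\tau_i^\omega$, which equals $\bigcup_{\alpha<\tau_i}\alpha^\omega$ by Theorem \ref{cof}. Each nonempty $\alpha^\omega$ is an image of $\tau_{i-1}^\omega$, by Theorem \ref{collapse} and countable choice for reals in $M$. So it does not map onto $\tau_i$, by Theorem \ref{power}. Lemma \ref{count} gives $|\beta|\le\tau_i$.

A witness to this is coded by a subset of $\tau_i$, and so lies in $\N^-_{\tau_{i+1}}$. With Theorem \ref{regular}, it follows that $\tau_{i+1}$ is the successor of $\tau_i$ in both $\N_\lambda$ and $\N^+$, and is regular in $\N^+$. Hence $\kappa_i=\tau_i$ for all $i$, and clauses (1) and (4) hold. Clause (5) follows from Theorems \ref{power} and \ref{cof}, for every $i<\omega$.\qed

\end{document}
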